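\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\M{\mathbb{M}}
\def\F{\mathbb{F}}
\def\da{\downarrow}
\def\rs{\rightsquigarrow}
\def\e{\varepsilon}
\DeclareMathOperator{\bcl}{bcl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\pr}{pr}

\title{Finding a pure field in a Zariski-like structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non locally modular Zariski-like structure interprets a \emph{pure} algebraically closed field. After localizing at a finite set, the canonical geometry of the structure is the geometry of algebraic dependence in this field. Zilber's pseudo-exponential field turns out not to be Zariski-like. The structure is related to the affine line by a correspondence with countable fibres, and an example shows that this correspondence cannot in general be replaced by a map.
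\end{abstract}

\maketitle

\noindent Mathematics subject classification: 03C45, 03C48, 03C98\\
Key words: Zariski geometries, quasiminimal structures, purity

\tableofcontents

\section{Introduction}

The classification of Zariski geometries by E. Hrushovski and B. Zilber \cite{HZ} has two main steps. First, a non locally modular Zariski geometry is shown to interpret an algebraically closed field. Second, this field is shown to be pure: apart from constants, it inherits no structure beyond its field structure. The second step identifies the geometry. Without it, the field might carry transcendental functions, and its closure operator might be much larger than algebraic closure.

T. Hyttinen and K. Kangas \cite{HK} introduced Zariski-like structures in order to carry this theory over to the quasiminimal pregeometry structures of \cite{BHHKK}, where Compactness fails. They found a group in every such structure with non-trivial pregeometry, and in \cite{HKcov} they verified the axioms for covers of the multiplicative group. Kangas \cite{Ka} then proved that a non locally modular Zariski-like structure interprets either an algebraically closed field or a non-classical group in the sense of \cite{HLS}. The long-term goal, as described in the introduction of \cite{Kathesis}, is to show that the canonical geometries are the ones already known from the first order case. On the other hand, Zilber's pseudo-exponential field \cite{Ziexp} is proposed in \cite{HKcov} as a candidate for a Zariski-like structure.

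In this paper, we carry out both steps. Our main result, Theorem \ref{MAIN}, says the following about a non locally modular Zariski-like structure $\M$ and a suitable finite set $c$:
\begin{itemize}
\item $\M$ interprets an algebraically closed field $K$ over $c$, with no assumption on non-classical groups;
\item $K$ is pure: dimensions, Lascar types and specializations in $K$ are those of algebraic geometry over the countable field $k=K\cap\bcl(c)$;
\item the geometry of $\M$ localized at $c$ is isomorphic to the geometry of algebraic dependence in $K$ over $k$.
\end{itemize}
Axiom (8) of Zariski-like structures is not needed for this. The purity theorem also shows that pseudo-exponentiation is not Zariski-like for any choice of irreducible sets (Corollary \ref{exp}). One part of the first order picture fails: $\M$ need not map onto a curve (Theorem \ref{example}).

Several ideas come from \cite{HZ} and \cite{Zi}. We build the field from tangency classes of curves, prove completeness by passing to a cone, and degenerate a plane curve into a union of lines. In the first order case, this degeneration finishes the proof of purity, since a curve meets a generic line in finitely many points. Here the intersection is only known to be countable, and the main new step is to deal with this. Assuming that the intersection is infinite, we construct a specialization of length $\omega_1$ for which Axiom (9) produces uncountably many elements in the bounded closure of a finite set.

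Section 2 contains the background. In Section 3, we transfer specializations from $\M$ to one-dimensional groups, and in Section 4 we show that these groups are Abelian. The field is constructed in Section 5. Purity and the main theorem are proved in Section 6, and Section 7 contains the example.

\section{The setting}

Throughout, $\M$ is the monster model of a quasiminimal class in the sense of \cite{BHHKK}. By a type we mean a Galois type, and $a\equiv_A b$ means that $a$ and $b$ have the same type over $A$. A set is \emph{Galois definable} over $A$ if it is invariant under $\mathrm{Aut}(\M/A)$. As in \cite{Ka}, we obtain $\M^{eq}$ by adding countably many quotients by invariant equivalence relations, repeating this when necessary. The elements of $\M^{eq}$ fixed by $\mathrm{Aut}(\M/A)$ form $\dcl(A)$, and those with a bounded orbit form $\bcl(A)$. Tuples and parameter sets are finite.

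\begin{fact}[{\cite[Section 2]{HK}, \cite[Section 2]{Ka}}]
There is an additive dimension on $\M^{eq}$, and the resulting independence relation $\da$ has the usual properties of non-forking. The set $\bcl(A)$ is countable and consists of the elements of dimension $0$ over $A$. The generic elements of $\M$ realize a single stationary type. There are countably many Lascar types over $A$, and they are stationary. If $a,a'$ are independent realizations of one of them, then the type of $a$ over $Aa'$ is stationary.
\end{fact}

\begin{fact}[{\cite[Sections 5.1 and 5.2]{Ka}}]\label{facts}\
\begin{enumerate}[(i)]
\item If $\M$ is non locally modular, there is a stationary one-dimensional type of a pair $(a,b)\in\M^2$ over a tuple $e$ from $\M$ such that $\dim(a,b,a_2,b_2)=4$ whenever $(a,b)$ and $(a_2,b_2)$ are realizations independent over $e$.
\item If $\alpha\in\M^{eq}$ realizes a stationary type, there are tuples $c,a$ from $\M$ with $c\da\alpha$, $\alpha\in\dcl(c,a)$ and $a\in\bcl(c,\alpha)$.
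\end{enumerate}
\end{fact}

In (i), stationarity implies that $a,b\notin\bcl(e)$.

A group or a field in $\M^{eq}$ is \emph{connected and one-dimensional} if it is Galois definable over a finite set, and its generic elements have dimension $1$ and realize a single stationary type. A proper subgroup that is Galois definable over a finite set is then countable, since otherwise it would contain all generic elements over that set.

We will use the group chunk theorem of Weil and Hrushovski in the following form (compare \cite[Section 3]{Ka}).

\begin{lemma}\label{chunk}
Let $p$ be a stationary one-dimensional type, and let $*$ be an invariant operation on independent pairs of realizations of $p$. Suppose that $u*v$ realizes $p$ and is independent from each of $u$ and $v$, that each of $u,v,u*v$ is definable from the other two, and that $*$ is associative on independent triples. Then $p$ is the generic type of a connected one-dimensional group whose operation extends $*$.
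\end{lemma}

\begin{proof}
The germ $\ell_u$ at $p$ of the map $v\mapsto u*v$ is invertible and determines $u$. Let $g$ belong to the group generated by these germs. By induction on the length of a word for $g$, if $v$ is generic over the letters of the word, then $g\ell_v=\ell_w$ for some $w$ generic over them. Thus $g=\ell_w\ell_v^{-1}$, so the group lives in $\M^{eq}$, and $\dim(g)=\dim(w/v)\le1$. If equality holds, then $w=u*v$ for some $u$, and $g=\ell_u$.
\end{proof}

\subsection{Zariski-like structures}

A Zariski-like structure comes with a countable collection of \emph{irreducible} subsets of the powers of $\M$. For families $a=(a_i)$ and $b=(b_i)$, we write $a\to b$, and speak of a \emph{specialization}, if $a_i\mapsto b_i$ is a map preserving membership in irreducible sets. There are nine axioms, listed in \cite[Section 5]{Ka}. From Axioms (1)--(6) we need only the following: for tuples, $a\to b$ depends only on the types of $a$ and $b$, and it implies that $\dim(b)<\dim(a)$ or $a\equiv b$. In the latter case the specialization is an \emph{isomorphism}. Its \emph{rank} is $\dim(a)-\dim(b)$.

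Isomorphisms and specializations of a generic element are \emph{strongly regular}, and so is a specialization $a_1a_2\to b_1b_2$ with $a_1\da a_2$ and both $a_i\to b_i$ strongly regular. Strongly regular specializations are \emph{strongly good}. So is a specialization $a_1a_2a_3\to b_1b_2b_3$ for which $a_1a_2\to b_1b_2$ is strongly good, $a_1\equiv b_1$ and $a_3\in\bcl(a_1)$. The remaining axioms are as follows.

\begin{enumerate}
\item[(7)] Let $a\to a'$ be strongly good of rank at most $1$. If $ab\to a'b'$ and $ad\to a'd'$, then $ab^*d\to a'b'd'$ for some $b^*\equiv_a b$ with $b^*\da_a d$.
\item[(8)] Let $b\to b'$ be strongly good of rank at most $1$. If $(a_i)_{i\in I}$ is independent and indiscernible over $b$, $(a_i')_{i\in I}$ is indiscernible over $b'$, and $ba_i\to b'a_i'$ for each $i$, then $b(a_i)_{i\in I}\to b'(a_i')_{i\in I}$.
\item[(9)] Let $\kappa$ be a cardinal, and let $(a_i)_{i<\kappa}\to(b_i)_{i<\kappa}$ with $a_0\ne a_1$ and $b_0=b_1$. For finite $Y\supseteq\{0,1\}$, call $d_Y$ a \emph{divisor on $Y$} if $a_Y\to d_Y\to b_Y$, $d_0=d_1$ and $\dim(d_Y)\ge\dim(a_Y)-1$. Let $S$ be a directed family of such sets with union $\kappa$. Suppose that for $X\subseteq Y$ in $S$, every divisor on $Y$ restricts to a divisor on $X$. Then some $(d_i)_{i<\kappa}$ restricts to a divisor on every member of $S$.
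\end{enumerate}

For finite $\kappa$ and $S=\{\kappa\}$, Axiom (9) says that divisors exist. This is the \emph{dimension theorem}. Axiom (8) appears only in Section 7. In it, indiscernible means that every permutation extends to an automorphism, and $I$ is understood to be infinite, as in \cite[Lemma 5.15]{HZ}.

Until the end of Section 6, we assume that $\M$ satisfies Axioms (1)--(7) and (9).

\section{Specializations on groups}

We first collect the properties of specializations that we want to have on imaginary sorts. When working over a tuple $c$ from $\M$, we leave it out of the notation for types, closures and dimensions.

\begin{definition}
Let $X\subseteq\M^{eq}$ be Galois definable over $c$. Suppose its generic elements have dimension $1$ and realize a single stationary type. A \emph{chart} on $X$ over $c$ is a relation $\to$ between tuples from $X$ with the following properties.
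\begin{enumerate}
\item[(Z1)] It is reflexive and transitive, depends only on the types of the two sides, and is preserved under permuting, repeating and deleting entries. If $a\to b$, then $a_i\mapsto b_i$ is a map, and either $\dim(b)<\dim(a)$ or $a\equiv b$.
\item[(Z2)] If $x$ is generic, then $x\to x'$ for all $x'\in X$.
\item[(Z3)] The conclusion of Axiom (7) holds whenever $a\to a'$ is \emph{tame}. This means that $a\equiv a'$, or that $a=(s,x)$ and $a'=(s',x')$ with $s\equiv s'$ and $x$ an element generic over $s$.
\item[(Z4)] If $a\to b$, $a_0\ne a_1$ and $b_0=b_1$, then $a\to d\to b$ for some $d$ with $d_0=d_1$ and $\dim(d)=\dim(a)-1$.
\end{enumerate}
\end{definition}

We again call $a\to a'$ a specialization, and $a_i'$ the \emph{limit} of $a_i$. An \emph{extension} of it is a specialization $ab\to a'b'$. Note that if $a\to d\to a'$ and $a\equiv a'$, then $d\equiv a$.

\begin{lemma}\label{basic}
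The following hold in any chart.
\begin{enumerate}[(i)]
\item If $ab\to a'b'$, $a\equiv a'$ and $b\in\bcl(a)$, then $ab\equiv a'b'$.
\item If $ad\to a'd'$, $ab\equiv a'b'$ and $b\in\dcl(a)$, then $abd\to a'b'd'$.
\item If $a\to a'$ and $x$ is generic over $a$, then $ax\to a'x'$ for all $x'\in X$.
\item If $uv\to u'v'$, then $uv\to u'v^*\to u'v'$ for some $v^*$ with $\dim(v^*/u')\ge\dim(v/u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (Z1), part (ii) from (Z3), and part (iii) from (Z2) and (Z3). For (iv), use (Z3) to find $u''\equiv u'$, independent from $uv$, with $(u,v,u'')\to(u',v',u')$. Apply (Z4) repeatedly to corresponding entries of the first and the third block, until these blocks agree. Each step lowers the total dimension by one, and the joint dimension of these two blocks by at least one. The third block keeps its type, so there are at most $\dim(u)$ steps. Up to an automorphism, the result is $(u',v^*,u')$, and its dimension is at least $\dim(uv)+\dim(u')-\dim(u)$.
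\end{proof}

\begin{lemma}\label{realchart}
Let $X$ be the set of elements of $\M$ that are generic over $\emptyset$. For any $c$, the relation $ca\to ca'$ is a chart on $X$ over $c$.
\end{lemma}

\begin{proof}
(Z1) is clear. (Z2) is Axiom (7) over the empty tuple, applied to the isomorphisms $x\to x'$ and $c\to c$. If $a\to a'$ is tame, then $ca\to ca'$ is strongly regular of rank at most $1$, which gives (Z3). Finally, (Z4) is the dimension theorem: the entries of the divisor remain in $X$, and an automorphism moves its copy of $c$ back to $c$.
\end{proof}

Let now $G$ be a connected one-dimensional group. By Fact \ref{facts}(ii), over a sufficiently large $c$ there are a stationary one-dimensional type of tuples from $\M$ and an invariant map $F$ from its realizations onto the generic elements of $G$. We call a realization $\hat g$ a \emph{lift} of $F(\hat g)$. We may assume that its first coordinate $\pr(\hat g)$ is generic, so $\hat g$, $F(\hat g)$ and $\pr(\hat g)$ are interbounded. Taking free extensions gives lifts over every larger $c$.

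For tuples $e,e'$ of generic elements of $G$, write $e\rs e'$ if $c\hat e\to c\hat e'$ for some entrywise lifts $\hat e,\hat e'$.

\begin{lemma}\label{lifts}\
\begin{enumerate}[(i)]
\item If $e\rs e'$, then for every lift $\hat e'$ there is a lift $\hat e$ with $c\hat e\to c\hat e'$.
\item If $\hat g,\hat h,\hat g'$ are lifts, $c\hat g\hat h\to c\hat g'\hat g'$ and $\pr(\hat g)=\pr(\hat h)$, then $\hat g=\hat h$.
\item The relation $\rs$ is a chart on the set of generic elements of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $c\hat e\to c\hat e'$, and let $\hat g'$ be another lift of $e_i'$. Axiom (7) over the isomorphism $c\hat e_i\to c\hat e_i'$ extends the specialization to some $\hat g$ with limit $\hat g'$ and $\hat e_i\hat g\equiv\hat e_i'\hat g'$. Then $\hat g$ is a lift of $e_i$. So the lifts can be changed one at a time.

(ii) Both sides have dimension $1$ over $c$, so the specialization is an isomorphism.

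(iii) Transitivity follows from (i), and the rest of (Z1) and (Z2) is clear. For (Z3), let $a=(s,x)$, where $x$ may be absent. By (i), we can lift both specializations using the same $\hat a'$. In each of the two resulting lifts $(\hat s,\hat x)$ of $a$, we have $\hat s\equiv\hat s'$ by dimension, and $\hat x\da\hat s$. By stationarity the two lifts have the same type, so after an automorphism fixing $a$ they are equal. The restriction of $c\hat a\to c\hat a'$ to $(c,\hat s,\pr(\hat x))$ is strongly regular. The other coordinates of $\hat x$ are bounded over $(c,\pr(\hat x))$, on which we have an isomorphism. So $c\hat a\to c\hat a'$ is strongly good of rank at most $1$, and Axiom (7) applies.

For (Z4), choose equal lifts of the two equal limits. By (ii), the corresponding lifts in the source have different first coordinates. Apply the dimension theorem to these coordinates. Every block of the divisor is a lift, and the two blocks in question agree by (ii).
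\end{proof}

An operation is \emph{continuous} if its value on entries of a specialization can always be appended, with limit its value on their limits.

\begin{lemma}\label{groupchart}
There is a chart on $G$ over $c$ that agrees with $\rs$ on tuples of generic elements and makes the group operations continuous.
\end{lemma}

\begin{proof}
We begin with a rule for $\rs$. Suppose $y_1,y_2,y_3$ have limits $y_1',y_2',y_3'$, and $y_1'y_2'^{-1}y_3'$ is generic. Then $y_1y_2^{-1}y_3$ can be appended with this limit. Indeed, append an element $\gamma$ generic over everything, with limit $\gamma$. Then append in turn
\[
\gamma y_1,\qquad \gamma y_1y_2^{-1},\qquad \gamma y_1y_2^{-1}y_3,\qquad y_1y_2^{-1}y_3 .
\]
Each is definable from two earlier entries whose limits form an independent generic pair, so Lemma \ref{basic}(ii) applies.

For arbitrary tuples from $G$, define $g\to g'$ to mean $(\gamma,\gamma g)\rs(\gamma,\gamma g')$, where $\gamma$ is generic over $gg'$. Properties (Z1)--(Z3) pass directly from $\rs$ to $\to$, as $(\gamma,\gamma a)\rs(\gamma,\gamma a')$ is tame whenever $a\to a'$ is. Continuity follows by applying the rule to $(\gamma g_1)\gamma^{-1}(\gamma g_2)$ and $\gamma(\gamma g_1)^{-1}\gamma$. For generic $g_i$, the pairs $(\gamma,g_i)$ and $(\gamma,\gamma g_i)$ are independent and interdefinable, so the two relations agree by Lemma \ref{basic}(ii).

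The rule, applied to $\gamma\delta^{-1}(\delta g_i)$, also shows that any specialization $(\delta,\delta g)\rs(\delta',\delta'g')$ implies $g\to g'$. In the situation of (Z4), we obtain
$(\gamma,\gamma a)\rs(\delta,\delta d)\rs(\gamma,\gamma b)$ with $d_0=d_1$ and $\dim(\delta,d)=\dim(a)$. Hence $a\to d\to b$ and $\dim(d)\ge\dim(a)-1$. Equality holds because $d\not\equiv a$.
\end{proof}

\section{Properties of the group}

We now show that the non-classical case cannot occur among connected one-dimensional groups. We write $t^g=g^{-1}tg$.

\begin{theorem}\label{abelian}
Every connected one-dimensional group $G$ in $\M^{eq}$ is Abelian.
\end{theorem}

\begin{proof}
Suppose not. Then the centre is countable. An element that is central modulo the centre has a countable conjugacy class, hence an uncountable centralizer, and so is central. Passing to the quotient, we may therefore assume that the centre is trivial. Every $t\ne1$ now has a countable centralizer, so
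\begin{equation}\label{cent}
g\in\bcl(t,t^g)\quad\text{for all } g\in G \text{ and } t\neq 1.
\end{equation}

Use the chart from Lemma \ref{groupchart}. Given $u\to u'$, we say that $g$ \emph{has a limit} if some extension is defined at $g$. Let $t$ be generic over $u,g$. By continuity, $(u,t,t^g)\to(u,1,1)\to(u',1,1)$. Lemma \ref{basic}(iv) gives
\begin{equation}\label{cone}
(u,t,t^g)\to(u',t',s')\to(u',1,1),\qquad \dim(t',s'/u')\ge1 .
\end{equation}
By Lemma \ref{basic}(i), each of $t'$ and $s'$ is either $1$ or generic over $u'$.

\begin{claim}\label{c1}
If $g\in\bcl(v)$ for a subtuple $v$ of $u$ with $v\equiv v'$, then $g$ has a limit.
\end{claim}

\begin{proof}
By dimension, $(v,t,t^g)\equiv(v',t',s')$ in \eqref{cone}. No non-trivial element of $G\cap\bcl(v)$ commutes with $t$, so $g\in\dcl(v,t,t^g)$. Apply Lemma \ref{basic}(ii).
\end{proof}

\begin{claim}\label{c2}
If some extension sends $(r,r^g)$ to a pair $(r',s')$ of generic elements, then $g$ has a limit.
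\end{claim}

\begin{proof}
Append $h$ generic over everything, with limit $h$. Then $(r,r^{gh})$ has limit $(r',s'^h)$, which is an independent pair by \eqref{cent}. By \eqref{cent} and Claim \ref{c1}, $gh$ has a limit. Hence so does $g$.
\end{proof}

Call $g$ \emph{contracting} if some extension sends a pair $(t,t^g)$ to $(t',1)$, with $t'$ generic over $u'$. By \eqref{cone} and Claim \ref{c2}, if $g$ has no limit, then $g$ or $g^{-1}$ is contracting.

\begin{claim}\label{c3}
Suppose $\dim(u)=\dim(u')+1$ and $g\in\bcl(u)$. Then no extension sends a pair $(r,r^g)$ to a pair of dimension $2$ over $u'$.
\end{claim}

\begin{proof}
As $\dim(u,r,r^g)\le\dim(u')+2$, it would be an isomorphism on $(u,r,r^g)$, and hence on $u$.
\end{proof}

Let $y,\e$ be independent generic elements and put $x=y^\e$. By \eqref{cent}, $x$ is generic over $y$ and $\e\in\bcl(x,y)$. Consider any extension of $(x,y)\to(1,y)$. There $\e$ has no limit, since $y$ is not conjugate to $1$. If $\e^{-1}$ were contracting, some $(t,t^\e)$ would have limit $(1,s')$ with $s'$ generic. Then $(yt,(yt)^\e)$ would have limit $(y,s')$, contradicting Claim \ref{c2}. So $\e$ is contracting for every such extension.

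Let $a$ be generic over $x,y$, and put $g=\e a\e^{-1}$, so that $g^\e=a$. Consider the tame specialization
\begin{equation}\label{xya}
(x,y,a)\to(1,y,a).
\end{equation}
Suppose $g$ has a limit $g'$. As $\e$ is contracting, we can extend further so that $(t,t^\e)$ has limit $(t',1)$, with $t'$ generic over $y,a,g'$. Then $(tg,(tg)^\e)$ has limit $(t'g',a)$, contradicting Claim \ref{c3} for $u=(x,y)$.

Thus $g$ or $g^{-1}$ is contracting for \eqref{xya}. Since $a\equiv_{xy\e}a^{-1}$ and inversion is continuous, both are. Choose the two witnesses so that their generic limits $t_1',t_2'$ are independent over $y,a$, and amalgamate them over \eqref{xya} by (Z3). We get an extension with
\[
(t_1,t_1^g)\mapsto(t_1',1),\qquad (t_2,t_2^{h^{-1}})\mapsto(t_2',1),
\]
where $h\equiv_{xya}g$. Here $h=\e_2a\e_2^{-1}$ with $y^{\e_2}=x$, so $h=zgz^{-1}$ for some $z$ commuting with $y$. Since $z\in\bcl(y)$, Claim \ref{c1} lets us give $z$ a limit $z'$, and $z'\in\bcl(y)$. The element $r=t_2^{h^{-1}z}$ has limit $1$, and $r^g=t_2^z$. Hence $(t_1r,(t_1r)^g)$ has limit $(t_1',t_2'^{z'})$. This contradicts Claim \ref{c3} for \eqref{xya}.
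\end{proof}

\section{Finding the field}

We construct the field from tangency classes, in the spirit of the group of jets in \cite{Zi}.

\subsection{Arcs and tangency}

Fix a chart on $X$ over $c$. The letters $o,o'$ denote elements of $X$ that are definable over $c$.

\begin{definition}
An \emph{arc} $f$ from $o$ to $o'$ consists of a tuple $s$, called its \emph{parameter}, a tuple $w_0\in\dcl(s)$, and the type $q$ of a tuple $(s,x,w)$ from $X$. Here $x$ is an element, and we write $y$ for the first entry of $w$. We require:
\begin{enumerate}
\item[(A1)] $w\in\bcl(s,x)$ and $(s,x,w)\to(s,o,w_0)$. The limit of $y$ is $o'$, but $x\ne o$ and $y\neq o'$.
\item[(A2)] If $(s,x,w_2)$ realizes $q$ and $(s,x,w,w_2)\to(s,o,w_0,w_0)$, then $w_2=w$.
\end{enumerate}
The arc is \emph{moving} if $\dim(x,y)=2$. It is \emph{invertible} if $x_2=x$ whenever $(s,x_2,w_2)$ realizes $q$, the first entry of $w_2$ is $y$, and $(s,x,w,x_2,w_2)\to(s,o,w_0,o,w_0)$.
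\end{definition}

Arcs can be evaluated inside specializations. Suppose a specialization sends some $\tilde s\equiv s$ to $s$, and some $x\ne o$ to $o$. We call $\tilde s$ a \emph{deformation} of $s$. By Lemma \ref{basic}(i), $x$ is generic over $\tilde s$. So (Z3) over $(\tilde s,x)$ extends the specialization to a tuple $w$ with limit $w_0$ such that $(\tilde s,x,w)$ realizes $q$. By (A2), no further extension contains a second such tuple. We denote the first entry of $w$ by $f(\tilde s;x)$.

Let $f$ and $g$ have parameters $s$ and $t$. If their endpoints match, we obtain an arc $g\circ f$ with parameter $(s,t)$ by evaluating $g(t;f(s;x))$ and keeping both tuples $w$. If $f$ is invertible, exchanging the roles of $x$ and $y$ gives an arc $f^{-1}$. If $X$ is an Abelian group with the chart of Lemma \ref{groupchart} and $o=o'=0$, we similarly obtain $-f$ and $f\pm g$, provided the value is non-zero. By (A2), these arcs are evaluated in the expected way at every deformation of their parameters.

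\begin{definition}
Two arcs $f,g$ from $o$ to $o'$ are \emph{tangent}, written $f\sim g$, if $f(\tilde s;x)=g(\tilde t;x)$ in some specialization, for some $x$ and some deformations $\tilde s,\tilde t$ of their parameters.
\end{definition}

Suppose $f\sim g$. The type of $(\tilde s,x)$ is always the same, so (Z3) allows us to amalgamate a witness with any other specialization over $(\tilde s,x)$. Together with (A2), this gives:
\begin{equation}\label{transport}
\parbox{0.85\textwidth}{every specialization in which $f(\tilde s;x)$ is defined has an extension in which $f(\tilde s;x)=g(\tilde t;x)$ for some deformation $\tilde t$.}
\end{equation}
In particular, $\sim$ is an equivalence relation. There are only countably many arcs with a given parameter, so we can regard the class $[f]$ as an element of $\M^{eq}$. It belongs to $\dcl(s)$. Being moving depends only on the class.

\begin{lemma}\label{dimone}
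If $f$ is moving, then $\dim([f])=1$.
\end{lemma}

\begin{proof}
Let $n=\dim(s)$, so that $\dim(s/x,y)=n-1$. For $t\equiv s$, let $f_t$ denote the conjugate arc with parameter $t$. If $f_s\sim f_t$, a witness $(\tilde s,\tilde t,x,y)$ has dimension at most $2+2(n-1)$. Its specialization to $(s,t,o,o')$ is not an isomorphism, so $\dim(s,t)\le2n-1$. Taking $t$ to be an independent conjugate of $s$ over $[f]$, we get $\dim([f])\ge1$.

Conversely, (Z3) over $(x,y)$ gives an independent conjugate $(s_2,w_2)$ of $(s,w)$ over $x,y$ with
\[
(x,s,w,s_2,w_2)\to(x,s,w,s,w)\to(o,s,w_0,s,w_0).
\]
The first tuple has dimension $2n$. Append $o$ and apply (Z4) to the entries $x$ and $o$. We get a tuple $(o,s^*,w^*,s_2^*,w_2^*)$ of dimension $2n-1$ between the first and the last. By dimension, $(s^*,w^*)$ and $(s_2^*,w_2^*)$ both have the type of $(s,w_0)$. So $f_{s^*}\sim f_{s_2^*}$ and $\dim(s^*,s_2^*)=2n-1$, which gives $\dim([f])\le1$.
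\end{proof}

\begin{lemma}\label{operations}
The classes $[f^{-1}]$ and $[-f]$, when defined, depend only on $[f]$. If $f,g$ are moving and $[f]\da[g]$, then $g\circ f$ and $f\pm g$, in the respective settings, are moving arcs whose classes depend only on $[f]$ and $[g]$.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, choose $f'\sim f$ and $g'\sim g$ with independent parameters $s',t'$, by taking suitable conjugates over the classes. Put $y=f'(s';x)$. Then $t'\da s'xy$. As $g'$ is moving, neither $g'(t';y)$ nor $g'(t';x)$, whichever is defined, lies in $\bcl(s',x)$. So $g'\circ f'$ and $f'\pm g'$ are moving arcs.

Now evaluate $g\circ f$ or $f\pm g$ at the undeformed parameter $(s,t)$. Two applications of \eqref{transport} give deformations $\tilde s',\tilde t'$ at which $f',g'$ take the same values as $f,g$. Since $s'\da t'$, the specialization $(\tilde s',\tilde t')\to(s',t')$ is an isomorphism. So $(\tilde s',\tilde t')$ is a deformation of $(s',t')$, and $g\circ f\sim g'\circ f'$, respectively $f\pm g\sim f'\pm g'$.
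\end{proof}

We may thus apply these operations to independent moving classes.

\begin{lemma}\label{groups}
Let $r$ be a stationary one-dimensional type of moving classes over some $c'\supseteq c$. For independent realizations $u,v$ of $r$, put
\begin{enumerate}[(a)]
\item $\delta(u,v)=u^{-1}\circ v$, if these classes contain invertible arcs; or
\item $\delta(u,v)=v-u$, if $X$ is an Abelian group and $o=o'=0$.
\end{enumerate}
Then $\delta(u,v)$ is independent from each of $u$ and $v$. Its type is the generic type of a connected one-dimensional group over $c'$, whose operation extends $\circ$ in case (a) and $+$ in case (b).
\end{lemma}

\begin{proof}
Work over $c'$. By Lemmas \ref{dimone} and \ref{operations}, $\delta(u,v)$ realizes a stationary one-dimensional type $p$ and is interdefinable with $\delta(v,u)$. If it were bounded over one of $u,v$, then by symmetry it would be bounded over each of them. This is impossible, since $u\da v$.

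Hence, for independent realizations $u_0,\dots,u_3$ of $r$, the three elements $\delta(u_i,u_{i+1})$ are independent. By stationarity, every independent triple from $p$ has this form. Computing with representing arcs shows that the product of $\delta(u_0,u_1)$ and $\delta(u_1,u_2)$ is $\delta(u_0,u_2)$. This identity, applied with the $u_i$ in various orders, gives all the hypotheses of Lemma \ref{chunk}.
\end{proof}

\subsection{The construction}

The following version of Macintyre's theorem is known (see \cite{HLS}). We recall a short proof.

\begin{lemma}\label{acf}
A connected one-dimensional field $K$ is algebraically closed.
\end{lemma}

\begin{proof}
In characteristic $p>0$, the subgroup $K^p$ is uncountable, so $K$ is perfect. A monic polynomial with independent generic roots has independent generic coefficients. Hence every monic polynomial with such coefficients splits. Let $K(\theta)$ have degree $n$ over $K$, and take $t_0,\dots,t_{n-1}$ independent and generic over the minimal polynomial of $\theta$. The characteristic polynomial of $\sum t_i\theta^i$ determines the $t_i$ up to finitely many choices, so it splits. Thus $n=1$.
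\end{proof}

\begin{theorem}\label{field}
If $\M$ is non locally modular, then there is a connected one-dimensional algebraically closed field in $\M^{eq}$.
\end{theorem}

\begin{proof}
We first find a group. (For Zariski-like structures this is done in \cite{HK}; the argument below avoids Axiom (8).) Let $(o,o')$ and $(x,y)$ be independent realizations of the type over $e$ from Fact \ref{facts}(i). Axiom (7) over $e$ gives $(e,o,o',x,y)\to(e,o,o',o,o')$. Use the chart of Lemma \ref{realchart}, where $c$ consists of $o$, $o'$ and the non-generic coordinates of $e$. Taking the other coordinates of $e$ as the parameter and $w=y$, we obtain a moving arc. Indeed, (A2) holds because a specialization $(e,x,y,y_2)\to(e,o,o',o')$ with $y_2\in\bcl(e,x)$ is an isomorphism in $\M$. The same argument shows that the arc is invertible. Lemma \ref{groups}(a) now gives a connected one-dimensional group $G$. It is Abelian by Theorem \ref{abelian}.

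From now on, use the chart on $(G,+)$ over a new $c$. Take the data of Fact \ref{facts}(i) independent from $c$. Replace each generic coordinate by an interbounded element of $G$, drop the others, and restore stationarity by adding an independent realization to $e$. We obtain $e,a,b,a_2,b_2$ in $G$ with the same properties. By (Z3) and continuity,
\[
s=(e,a,b),\qquad x=a_2-a,\qquad w=y=b_2-b
\]
define a moving arc $f$ from $0$ to $0$. Condition (A2) follows from Lemma \ref{basic}(i), as above.

\begin{claim}
If $f'$ is a conjugate of $f$ with parameter $s'=(e',a',b')$ independent from $s$, then $f'-f$ is invertible.
\end{claim}

\begin{proof}
Put $d=(e,e',a'-a)$ and $P=(a,b,b')$. Then $\dim(P/d)=1$. If $y=f(s;x)$ and $y'=f'(s';x)$, the point $P_1=P+(x,y,y')$ lies in $\bcl(d,a+x)$. So $(d,P_1)\to(d,P)$ is an isomorphism. As $y'-y$ is generic over $s,s'$, the element $z=(b'+y')-(b+y)$ is generic over $d$, and hence $P_1\in\bcl(d,z)$. A second argument with the same value $y'-y$ gives a point $P_2\in\bcl(d,z)\subseteq\bcl(d,P_1)$ with limit $P$. By Lemma \ref{basic}(i), $P_1=P_2$.
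\end{proof}

Apply Lemma \ref{groups}(b) to a stationary free extension of the type of $[f]$, and call the resulting group $(A,+)$. By the claim, its generic elements are classes of invertible arcs. Apply Lemma \ref{groups}(a) to its generic type, and call the resulting group $(T,\circ)$. Both groups are Abelian by Theorem \ref{abelian}.

By stationarity, every independent generic pair $(u,\sigma)\in A\times T$ has the form $(u,u^{-1}\circ v)$ with $u,v$ independent and generic in $A$. So $u\circ\sigma=v$ is generic in $A$ and independent from each of $u$ and $\sigma$. For independent generic arguments, computing with arcs gives
\[
(u_1+u_2)\circ\sigma=u_1\circ\sigma+u_2\circ\sigma,\qquad (u\circ\sigma)\circ\tau=u\circ(\sigma\circ\tau).
\]
By the first identity, $u\mapsto u\circ\sigma$ extends to an endomorphism $\rho_\sigma$ of $A$, namely $\rho_\sigma(z)=(z+u)\circ\sigma-u\circ\sigma$ for $u$ generic over $z,\sigma$. By the second, $\rho_\sigma$ and $\rho_\tau$ commute when $\sigma\da\tau$. They then commute for all generic $\sigma,\tau$, since $\tau$ is a product of two independent generic elements, each independent from $\sigma$.

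Let $R$ be the commutative ring generated by the $\rho_\sigma$, and fix a generic $u\in A$. The subgroup $Ru$ contains all elements generic over $u$, so it equals $A$. Since $R$ is commutative, $\rho\mapsto\rho(u)$ is then a bijection from $R$ to $A$. It makes $A$ a commutative ring, Galois definable over $u$. Multiplication by a non-zero element has countable kernel, hence uncountable image, and so is onto. Thus $A$ is a field, and Lemma \ref{acf} applies.
\end{proof}

\section{Purity of the field}

In this section, $K$ is any connected one-dimensional field in $\M^{eq}$. We work over a tuple $c$ over which $K$ is Galois definable and $(K,+)$ has lifts, and we use the chart of Lemma \ref{groupchart}. Put $k=K\cap\bcl(c)$.

\begin{lemma}\label{place}
Multiplication is continuous, and so is inversion at entries with a non-zero limit. Every specialization extends, on any countable subfield containing its domain, to a place whose restrictions to finite subsets of the valuation ring are specializations.
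\end{lemma}

\begin{proof}
Let $u,v$ be entries of a specialization. Append $\alpha,\beta$, independent and generic over everything, with limits $\alpha,\beta$. In the identity
\[
uv=(u+\alpha)(v+\beta)-(u+\alpha)\beta-\alpha(v+\beta)+\alpha\beta,
\]
the two factors of each product have independent generic limits. So Lemma \ref{basic}(ii) lets us append these products, and then $uv$. If the limit of $u$ is non-zero, then $\alpha u$ has a generic limit. We can then append $(\alpha u)^{-1}$ and $u^{-1}$.

Now let $u\to u'$ be any specialization and $y\in K$. For $t$ generic over $u,y$, we have $(u,t,ty)\to(u,0,0)\to(u',0,0)$. Lemma \ref{basic}(iv) gives $(u,t,ty)\to(u',t',s')$ with $(t',s')\ne(0,0)$. So either $y$ can be appended, or $y^{-1}$ can be appended with limit $0$. Treat the elements of the subfield in turn. By continuity, the union is a place.
\end{proof}

All places below are of this kind. Under a place, every point of the projective plane over the subfield has a limit.

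The next lemma, a form of Bertini's irreducibility theorem, will allow us to lift an infinite specialization from $K$ to $\M$.

\begin{lemma}\label{bertini}
Let $\alpha,\beta\in K$ be independent and generic. Consider the pairs $(\hat u,\hat v)$ of lifts of elements $u,v$ such that $u$ is generic over $\alpha,\beta$ and $v=\alpha u+\beta$. All these pairs have the same Lascar type over $\alpha,\beta$.
\end{lemma}

\begin{proof}
Let $\xi=(\hat u,\hat v)$ and $\xi'=(\hat u',\hat v')$ be two of them, independent over $\alpha,\beta$. Then $u,v,u',v'$ are independent and generic, and $\alpha,\beta$ are definable from them. As the type of a lift is stationary, the type of $(\alpha,\beta,\xi,\xi')$ does not depend on the choice of $\xi,\xi'$. For some choice, $\xi$ and $\xi'$ have the same Lascar type over $\alpha,\beta$, so this holds for every choice. Finally, compare two arbitrary pairs with a third one independent from both.
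\end{proof}

\subsection{Plane curves}

By a \emph{curve} we mean the set $C\subseteq K^2$ of realizations of a stationary one-dimensional type over $c$. We call $C$ \emph{transcendental} if, for every non-zero polynomial over $K$, its zeros in $C$ are bounded over its coefficients. A line $y=\lambda x+\mu$ is \emph{generic} if $\dim(\lambda,\mu)=2$. All generic lines have the same type.

\begin{lemma}\label{limits}
Let $C$ be a curve, and fix a place.
\begin{enumerate}[(i)]
\item If the limit $P'$ of a point $P\in C$ lies on the projective closure of a generic line, then $P'\in C$.
\item Suppose distinct points $P_1,P_2\in C$ have the same limit $P'\in C$, and the slope $m$ of the line through them has a finite limit $m'$. Then $m'\in\bcl(P')$. In particular, the line through $P'$ with slope $m'$ is not generic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A generic line contains no point of $\mathbb{P}^2(k)$. So, in standard affine coordinates around $P'$, the specialization $P\to P'$ does not lower the dimension, and $P\equiv P'$.

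(ii) The tuple $(P_1,P_2,m)$ has dimension at most $2$, and its specialization to $(P',P',m')$ is not an isomorphism. Hence $\dim(P',m')\le1$.
\end{proof}

The following count is adapted from the proof of purity in \cite{HZ}.

\begin{lemma}\label{infinite}
A transcendental curve $C$ has infinitely many points on a generic line.
\end{lemma}

\begin{proof}
Fix $n$, put $N=n(n+3)/2$, and take independent points $P_1,\dots,P_N\in C$. Polynomials of degree at most $n$ have $N+1$ coefficients. So some non-zero polynomial of degree at most $n$, over the field generated by the $P_i$, vanishes at all of them. Multiply it by a scalar generic over the $P_i$, and call the result $H$. By transcendence, $P_i\in\bcl(H)$. Hence $\dim(H)=N+1$, that is, the coefficients of $H$ are independent and generic.

By Lemma \ref{basic}(iii), $H\to H'=L_1\cdots L_n$, where the $L_j$ are equations of independent generic lines. Extend this to a place on a field containing the coordinates of the $P_i$. The limit $P_i'$ lies on the projective closure of one of the lines, so $P_i'\in C$ by Lemma \ref{limits}(i). It lies on only one, since two of the lines meet in a point of dimension $2$.

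We claim that the $P_i'$ are distinct. Suppose $P_1'=P_2'$, and let this point lie on $L_j$. Write $P_2-P_1=\delta v$, where the scalar $\delta$ has limit $0$ and the vector $v$ has a finite non-zero limit $v'$. Expand $H(P_1+\delta v)-H(P_1)=0$, divide by $\delta$ and take limits. We get $\nabla H'(P_1')\cdot v'=0$, so $v'$ is parallel to $L_j$. This contradicts Lemma \ref{limits}(ii).

So some $L_j$ contains at least $N/n=(n+3)/2$ points of $C$. As $n$ was arbitrary and all generic lines have the same type, the lemma follows.
\end{proof}

We come to the central step. It is the only point where Axiom (9) is used with an infinite $\kappa$.

\begin{theorem}\label{notrans}
There are no transcendental curves.
\end{theorem}

\begin{proof}
Suppose $C$ is transcendental. The plan is to let $\omega_1$ points of $C$ approach a generic line $L$. Recording the slopes of the chords will force their limits to be distinct. We record the positions of the points only after multiplying by a scalar $t$. Thus the positions disappear when $t$ is sent to $0$, but they must reappear in every divisor.

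Choose generic $\lambda,\mu,\e,t\in K$ and points $P_i=(x_i,y_i)\in C$, $i<\omega_1$, all independent. Let $L$ be the line $y=\lambda x+\mu$, and put
\[
\tau_i=\frac{y_i-\lambda x_i-\mu}{\e},\qquad z_i=tx_i,\qquad m_{ij}=\frac{y_i-y_j}{x_i-x_j}\quad(i<j).
\]
By transcendence, neither $x_i$ nor $y_i-\lambda x_i$ is bounded over $\lambda,\mu$. In particular, $m_{ij}$ is defined. Consider the families
\[
\begin{aligned}
a&=\big(\lambda,\ \mu,\ \e,\ t,\ (\tau_i)_i,\ (z_i)_i,\ (m_{ij})_{i<j}\big),\\
b&=\big(\lambda,\ \mu,\ 0,\ 0,\ (\tau_i)_i,\ (0)_i,\ (\lambda)_{i<j}\big).
\end{aligned}
\]
For finite $J\subseteq\omega_1$, let $a_J$ and $b_J$ be obtained by keeping only the indices $i,j\in J$. The elements $\lambda,\mu,\e,t,\tau_J$ are independent, and $a_J$ is bounded over them. So $\dim(a_J)=|J|+4$.

\begin{claim}\label{spec}
$a_J\to b_J$.
\end{claim}

\begin{proof}
By Lemma \ref{infinite}, there are distinct points $R_i\in C\cap L$, $i\in J$. By Lemma \ref{basic}(iii),
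$(\lambda,\mu,\e,t,\tau_J)\to(\lambda,\mu,0,0,\tau_J)$. Append $\mu_i=\mu+\e\tau_i$, with limit $\mu$. Since $(\lambda,\mu_i)\equiv(\lambda,\mu)$, (Z3) lets us append a point $P_i^*\in C$ on the line $y=\lambda x+\mu_i$, with limit $R_i$. The tuple $(\lambda,\mu,\e,t,P_J^*)$ has dimension $|J|+4$. By stationarity, it has the same type as $(\lambda,\mu,\e,t,P_J)$. The $R_i$ have distinct first coordinates and lie on $L$, so the claim follows by continuity.
\end{proof}

\begin{claim}\label{div}
Suppose $a_J\to d\to b_J$ and $\dim(d)\ge|J|+3$, where
\[
d=\big(\lambda^*,\mu^*,0,t^*,(\tau_i^*),(z_i^*),(m_{ij}^*)\big).
\]
Then $\lambda^*,\mu^*,t^*,\tau_J^*$ are independent and generic, and the $z_i^*$ are pairwise distinct elements of $\bcl(\lambda^*,\mu^*,t^*)$.
\end{claim}

\begin{proof}
After an automorphism, we may assume $(\lambda^*,\mu^*,\tau_J^*)=(\lambda,\mu,\tau_J)$. Extend $a_J\to d$ to a place on a field containing the coordinates of the $P_i$, $i\in J$. As $y_i-\lambda x_i-\mu=\e\tau_i$ has limit $0$, the limit $R_i$ of $P_i$ lies on the projective closure of $L$. By Lemma \ref{limits}(i), $R_i\in C\cap L$. By transcendence, $R_i\in\bcl(\lambda,\mu)$.

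Suppose $R_i=R_j$ with $i<j$. By Lemma \ref{limits}(ii), $m_{ij}^*\in\bcl(R_i)\subseteq\bcl(\lambda,\mu)$. Since $(\lambda,\mu,m_{ij}^*)\to(\lambda,\mu,\lambda)$, Lemma \ref{basic}(i) gives $m_{ij}^*=\lambda$. But then the line through $R_i$ with slope $m_{ij}^*$ is $L$, contradicting Lemma \ref{limits}(ii).

So the $R_i$ are distinct, and their first coordinates $r_i$ are distinct too. It follows that $m_{ij}^*=\lambda$ and $z_i^*=t^*r_i$. Thus $d$ is bounded over $\lambda,\mu,\tau_J,t^*$, and the assumption on $\dim(d)$ makes these elements independent and generic. In particular $t^*\ne0$, and the claim follows.
\end{proof}

To apply Axiom (9), we have to code $a$ and $b$ in $\M$. Let $\nu$ range over all positions in $a$ except that of $\e$. Choose $\alpha,\beta$ and the elements $u_\nu$ in $K$, independent and generic over everything so far. Put
\[
\begin{aligned}
A&=\big(\alpha,\ \beta,\ \beta+\e,\ (u_\nu,\ \alpha u_\nu+\beta+a_\nu)_\nu\big),\\
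B&=\big(\alpha,\ \beta,\ \beta,\ (u_\nu,\ \alpha u_\nu+\beta+b_\nu)_\nu\big).
\end{aligned}
\]
All entries are generic. Choose lifts $\hat A$ and $\hat B$, using the same lift for the two occurrences of $\beta$ in $B$. The finite parts $A_J$ and $B_J$ consist of the first three entries and the pairs for which $\nu$ is a position in $a_J$.

\begin{claim}
$c\hat A\to c\hat B$.
\end{claim}

\begin{proof}
By Claim \ref{spec} and continuity, $A_J\to B_J$. By Lemma \ref{lifts}(i), some lift of $A_J$ specializes to $\hat B_J$ over $c$. So it suffices to show that all lifts of $A_J$ have the same type.

The elements $\alpha,\beta,\beta+\e$ are independent and generic over $h=(\lambda,\mu,t,P_J)$. Hence the type of their lifts over $h$ is uniquely determined, and $a_J$ is definable from these lifts and $h$. Now add the lifts of the pairs one at a time. For each $\nu$, the elements $\alpha$ and $\beta+a_\nu$ are independent and generic. Over them, the lift of the $\nu$th pair is independent from $h$ and the earlier lifts. By Lemma \ref{bertini} and the stationarity of Lascar types, its type over $h$ and the earlier lifts is uniquely determined.
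\end{proof}

We apply Axiom (9) to $c\hat A\to c\hat B$. The two distinguished positions are the first coordinates of the lifts of $\beta$ and $\beta+\e$. The family $S$ consists of the index sets of the tuples $c\hat A_J$.

Consider a divisor on such a set, and move its copy of $c$ back to $c$. Each of its blocks is a lift, and the second and third blocks agree by Lemma \ref{lifts}(ii). So it lifts a tuple
$(\alpha^*,\beta^*,\beta^*,(u_\nu^*,v_\nu^*)_\nu)$. Define $d$ by
\begin{equation}\label{decode}
d_\nu=v_\nu^*-\alpha^*u_\nu^*-\beta^*,
\end{equation}
with $0$ in the position of $\e$. By continuity, $a_J\to d\to b_J$.

Let $n_J$ be the length of the tuple $(\alpha^*,\beta^*,(u_\nu^*))$. Then $\dim(\hat A_J)=|J|+4+n_J$, so the divisor has dimension $|J|+3+n_J$. It is interbounded with $(d,\alpha^*,\beta^*,(u_\nu^*))$, and $\dim(d)<\dim(a_J)$. Therefore $\dim(d)=|J|+3$, and $\alpha^*,\beta^*$ and the $u_\nu^*$ are independent and generic over $d$. By Claim \ref{div}, the restriction of the divisor to any $J'\subseteq J$ has dimension at least $|J'|+3+n_{J'}$. So this restriction is again a divisor, and the hypothesis of Axiom (9) holds.

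We obtain a single family in $\M$ that restricts to a divisor for every $J$. Move its copy of $c$ back to $c$ and decode it by \eqref{decode}. By Claim \ref{div}, the resulting elements $z_i^*$, $i<\omega_1$, are pairwise distinct and lie in $\bcl(c,\lambda^*,\mu^*,t^*)$. This set is countable, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{pure}
The field $K$ is pure, in the sense that the following hold for all $a,b\in K^n$.
\begin{enumerate}[(i)]
\item $\dim(a/c)$ is the transcendence degree of $k(a)$ over $k$.
\item $a\to b$ if and only if $b$ lies on the Zariski locus over $k$ of some $a'\equiv_c a$.
\item $a$ and $b$ have the same Lascar type over $c$ if and only if they have the same Zariski locus over $k$.
\end{enumerate}
The same is true over every finite set containing $c$.
\end{theorem}

\begin{proof}
Everything above applies over any larger $c$, so it is enough to prove (i)--(iii).

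(i) Let $D\supseteq c$ be a finite subset of $\M^{eq}$, and let $P\in K^2$ have dimension $1$ over $D$. Choose $c'\supseteq c$ in $\M$ such that $D\subseteq\dcl(c')$, $P\da_D c'$, and the type of $P$ over $c'$ is stationary. By Theorem \ref{notrans} over $c'$, the point $P$ lies on an irreducible algebraic curve whose coefficients are independent from $P$ over $D$. This curve contains all sufficiently generic realizations of the Lascar type of $P$ over $D$, and so is determined by that Lascar type. It therefore has countably many conjugates over $D$, and is defined over $K\cap\bcl(D)$.

It follows that for $x\in K$, the set $K\cap\bcl(D,x)$ is the algebraic closure of the field generated by $K\cap\bcl(D)$ and $x$. Induction on $n$ gives (i).

(ii) Let $W$ be the locus of $a$ over $k$, and suppose $a\to b$. Extend this to a place on a field containing the coefficients of equations for $W$. These lie in $k$, so by Lemma \ref{basic}(i) their limits are finite and form a tuple of the same type. Thus $b$ lies on a conjugate of $W$.

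For the converse, we may assume $b\in W$ and $b\ne a$. There is an irreducible algebraic curve $\Gamma\subseteq W$ over $K$ through $a$ and $b$ \cite[\S6]{Mu}. By Riemann--Roch, its smooth complete model has a non-constant rational function $\varphi_a$ whose only zero lies above $a$. Choose $\varphi_b$ similarly. Let $d$ be a tuple from $K$ over which all these objects are defined, and let $P\in\Gamma$ be unbounded over $d$. Then $(d,\varphi_b(P))\to(d,0)$. Under any place extending this, the limit of $(P,\varphi_b(P))$ lies on the closure of the graph of $\varphi_b$, so $P$ has limit $b$. Thus $P\to b$, and likewise $P\to a$. By (i), $\dim(P)\le\dim W=\dim(a)$. Hence $P\equiv a$, and $a\to b$.

(iii) The Lascar type determines the type over each finite subset of $k$, and hence the locus. Conversely, (i) and (ii) show that all generic points of $W\times W$ over $k$ have the same type over $c$. One such point is a pair with equal Lascar types. So any two independent generic points of $W$ have the same Lascar type. Comparing with a third point removes the independence assumption.
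\end{proof}

\begin{theorem}\label{MAIN}
Let $\M$ be a Zariski-like structure, or more generally a quasiminimal pregeometry structure satisfying Axioms (1)--(7) and (9). Suppose its pregeometry is non locally modular. Then there are a finite $c\subseteq\M$ and an algebraically closed field $K$ in $\M^{eq}$, Galois definable over $c$, with the following properties, where $k=K\cap\bcl(c)$.
\begin{enumerate}[(i)]
\item $K$ is connected and one-dimensional, and it is pure in the sense of Theorem \ref{pure}.
\item There are a set $\hat\M\subseteq\M^m$ and surjections
\[
\M\setminus\bcl(c)\ \xleftarrow{\ \pr\ }\ \hat\M\ \xrightarrow{\ F\ }\ K\setminus k
\]
with countable fibres, all Galois definable over $c$. Both maps preserve specializations of tuples over $c$. Conversely, a specialization on either side lifts to $\hat\M$, with any prescribed lift of its target.
\item These maps induce an isomorphism between the geometry of $\M$ localized at $c$ and the geometry of algebraic dependence in $K$ over $k$.
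\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorems \ref{field} and \ref{pure}. Let $\hat\M$ be the set of lifts for $(K,+)$. The two maps are onto because generic types are unique, and their fibres are countable because a lift is interbounded with both of its images. The statements about specializations follow for $F$ from Lemmas \ref{lifts}(i) and \ref{groupchart}. For $\pr$, we lift $ca\to cb$ one entry at a time, using Axiom (7) over the isomorphisms $ca_i\to cb_i$. Finally, interboundedness identifies the geometries given by $\bcl$ on $\M$ and on $K$ over $c$, so (iii) follows from Theorem \ref{pure}(i).
\end{proof}

Zilber's pseudo-exponential field is a quasiminimal pregeometry structure in a suitable language (see \cite{Ziexp} and \cite{BK}).

\begin{corollary}\label{exp}
No choice of irreducible sets makes the pseudo-exponential field Zariski-like.
\end{corollary}

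\begin{proof}
Otherwise, Theorem \ref{pure} applies to the field itself. So there is a non-zero polynomial $H$ over $k$ with $H(x,\exp x)=0$ for all generic $x$. Translating $x$ by the kernel of $\exp$ shows that $H(X,\exp x)$ has infinitely many roots, and so vanishes identically. Then $\exp x\in k$. As the kernel is countable, $x\in k$, a contradiction.
\end{proof}

\section{A Zariski-like structure that does not cover a curve}

A non locally modular Zariski geometry has a finite-to-one map to a curve \cite{HZ}, and the cover of the multiplicative group has the map $\exp$. One might thus hope to take $\pr$ bijective in Theorem \ref{MAIN}. We show that this is not always possible.

Let $\F$ be a large algebraically closed field of characteristic $0$, with constants for $\overline{\mathbb{Q}}$. It is Zariski-like, the irreducible sets being the irreducible varieties over $\overline{\mathbb{Q}}$ \cite[Section 5]{Ka}. Let $U$ be the group of roots of unity, and put $\M=\F^*/U$. As basic relations and as irreducible sets of $\M$, take the images of the irreducible closed subvarieties of $(\F^*)^n$ over $\overline{\mathbb{Q}}$. We write $\bar x$ for the class of $x$.

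\begin{lemma}\label{represent}
Let $a,b$ be families in $\M$, possibly infinite, and let $y$ be a family of representatives of $b$. Then $a\to b$ if and only if $x\to y$ in $\F$ for some representatives $x$ of $a$.
\end{lemma}

\begin{proof}
For finite families this is immediate from the definition, and it gives the implication from right to left in general. Suppose $a\to b$, and fix representatives $x$ of $a$. For a finite set $J$ of indices, let
$Z_J=\{\zeta\in U^J: x_J\to\zeta y_J\}$. This is a non-empty set consisting of the torsion points of a subvariety of $(\F^*)^J$. By Laurent's theorem \cite{La}, such a set is a finite union of cosets of groups $T\cap U^J$, where $T$ is a subtorus.

These finite unions satisfy the descending chain condition and include the singletons. They are closed under intersections, and under images and preimages by coordinate projections. So the inverse limit of the $Z_J$ is non-empty \cite[III, \S7.4, Theorem 1]{Bo}. If $\zeta$ belongs to it, then $\zeta^{-1}x\to y$.
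\end{proof}

\begin{theorem}\label{example}
The structure $\M=\F^*/U$ is Zariski-like and non locally modular. If $K$ is any connected one-dimensional field in $\M^{eq}$, Galois definable over $c$, and $a\in\M$ is generic over $c$, then $K\cap\dcl(c,a)\subseteq\bcl(c)$.
\end{theorem}

\begin{proof}
By Lemma \ref{represent} and a comparison of transcendence degrees, two countable families with the same quantifier-free type have representatives with the same type in $\F$. So they are conjugate under an automorphism of $\F$. It follows that $\M$ is a quasiminimal pregeometry structure with the geometry of $\F$. Axioms (1)--(6) pass directly from varieties to their images.

For Axiom (9), lift the specialization by Lemma \ref{represent}, with equal representatives for $b_0$ and $b_1$. A divisor in $\F$ projects to a divisor in $\M$, and the dimensions of all subtuples are preserved. So the hypothesis of the axiom lifts to $\F$, and its conclusion projects to $\M$.

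For Axiom (7), let $a\to a'$ be strongly good of rank at most $1$, and fix representatives $y$ of $a'$. We claim that the representatives $x$ of $a$ with $x\to y$ all have the same type, and that $x\to y$ is strongly good. We use induction on the definition. The only step that is not immediate is uniqueness for $a=a_1a_2a_3$ with $a_3\in\bcl(a_1)$. Given two choices, move one by an automorphism so that they agree on $x_1x_2$, and amalgamate over $x_1x_2$ in $\F$. The two third blocks are algebraic over $x_1$ and have the same limit. As $x_1\equiv y_1$, they coincide. This proves the claim. Axiom (7) now follows by lifting both specializations and amalgamating in $\F$.

For Axiom (8), we may assume $I=\omega$. We first make an observation. Let $(a_i)$ be indiscernible over $b$, and choose $n$ such that $(a_i)_{i\ge n}$ is independent over $ba_{<n}$. Let $D$ be a tuple of representatives of $ba_{<n}$. Every permutation of the $a_i$, $i\ge n$, is induced by an automorphism of $\F$ fixing $ba_{<n}$. Those induced by automorphisms fixing $D$ form a subgroup of countable index. It has an infinite orbit on the indices, since the infinite symmetric group is not a countable union of compact sets. Hence infinitely many $a_i$ have representatives with the same type over $D$, and then also over its algebraic closure. These form a Morley sequence.

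In the situation of Axiom (8), the observation with $n=0$ shows that infinitely many, and hence all, $a_i$ have the same Lascar type over $b$. It also gives representatives $x_i'$ of an infinite subsequence of $(a_i')$ that are indiscernible over representatives $y'$ of $b'$. Lift $ba_0$ to $yx$ with $yx\to y'x_i'$, and let $(x_i)$ be a Morley sequence of $x$ over the algebraic closure of $y$. Axiom (8) in $\F$ gives $y(x_i)\to y'(x_i')$. By stationarity, $(\bar x_i)$ has the same type over $b$ as $(a_i)$. The conclusion follows from the indiscernibility of $(a_i')$.

It remains to prove the last statement. An automorphism of $\F$ that fixes the classes of $y$ and $y+1$ fixes $y$. So $K$ is also a connected one-dimensional field in $\F^{eq}$, and we now work there. Suppose $a=\bar y$, and $z\in K\cap\dcl(c,a)$ is generic over $c$. Extend representatives of $c$, independently from $y$, to a tuple $c'$ from $\F$ over which $K$ has lifts in $\F$. Let $\alpha\in K$ be generic over $c',y$, with lift $\hat\alpha$.

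By Lemma \ref{bertini} with $\beta=z$, the pairs $(\hat u,\hat v)$ considered there realize one stationary type over $c',\alpha,z$. It is the generic type of an algebraic curve over $\F$, whose field of definition is generated by a tuple $d\in\dcl(c',\alpha,z)$. Since $(\hat u,\hat v)$ has dimension $2$ over $c',\hat\alpha$, the tuple $d$ is not algebraic over $c',\hat\alpha$. But it is algebraic over $c',\hat\alpha,y$, so $y$ is algebraic over $c',\hat\alpha,d$. For each $\zeta\in U$, some automorphism over $c',\hat\alpha$ sends $y$ to $\zeta y$. It fixes $a$, hence $z$, hence $d$. So $y$ has infinitely many conjugates over $c',\hat\alpha,d$, a contradiction.
\end{proof}

\end{document}
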